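\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}
\newcommand{\step}[2]{\par\medskip\noindent(#1) {\em #2}\par\medskip\noindent}
\newcommand{\vare}{\varepsilon}

\title{Transversal forests, and triangle-free graphs\\ without large pure pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take a graph with $k$ blocks of $W$ vertices, each vertex adjacent to only a small fraction of every other block, and let $H$ be a tree on $\{1,\ldots,k\}$. Scott, Seymour and Spirkl proved that either there is an induced copy of $H$ with its $i$th vertex in the $i$th block, or two blocks have subsets of sizes $\Omega(W)$ and $\Omega(W^{1/(k-1)})$ with no edges between them. We replace $1/(k-1)$ by $1/(ed)$, where $d$ is the maximum degree of $H$. This is optimal up to a constant factor, and we show that the exponent $1/d$, which they conjectured, fails for every $d\ge3$.

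We also prove that no positive exponent works for any graph $H$ with a cycle. The construction gives $n$-vertex triangle-free graphs in which every set of $\exp((\log n)^{1/2+o(1)})$ vertices dominates all but $\vare n$ vertices. This disproves a conjecture of Conlon, Fox and Sudakov, and completes the determination of the graphs for which that conjecture holds.
\end{abstract}

\section{Introduction}

All graphs are finite and simple, $[n]=\{1,\ldots,n\}$, and $\log$ is the natural logarithm, with base $e$. Two disjoint sets of vertices are {\em anticomplete} if no edge joins them; they form a {\em pure pair} if they are anticomplete or all possible edges join them. A graph is {\em $H$-free} if none of its induced subgraphs is isomorphic to $H$.

We use the terminology of~\cite{SSS}. A sequence $\mathcal B=(B_1,\ldots,B_k)$ of disjoint nonempty sets of vertices is a {\em blockade}, with {\em length} $k$ and {\em width} $\min|B_i|$. Its {\em local degree} is the largest number of neighbours that a vertex of one block has in another block. It is {\em $(x,y)$-cohesive} if no $x$ or more vertices of one block are anticomplete to $y$ or more vertices of another. A subgraph is {\em rainbow} if its vertices lie in different blocks. If $H$ is an ordered graph with vertices $v_1,\ldots,v_k$, an {\em ordered transversal copy} of $H$ is an induced copy in which the image of $v_i$ lies in $B_i$ for each $i$.

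Erd\H{o}s, Hajnal and Pach~\cite{EHP} showed that a blockade of width $W$ with no ordered transversal copy of $H$ has a pure pair, in two different blocks, with both sets of size polynomial in $W$. The problem studied in~\cite{SSS} is whether one of the sets can be made linear. Let us call $c>0$ {\em admissible} for an ordered graph $H$ with $k$ vertices if, for some $\vare>0$, there is an ordered transversal copy of $H$ in every $(\vare W,\vare W^c)$-cohesive blockade of length $k$, width $W$ and local degree less than $\vare W$. Scott, Seymour and Spirkl~\cite[1.6]{SSS} proved:

\begin{thm}\label{old}
The exponent $1/(k-1)$ is admissible for every ordered tree with $k\ge2$ vertices.
\end{thm}

They proposed the following~\cite[5.3]{SSS}, proved it for caterpillars, and showed that it would be tight for stars.

\begin{thm}\label{treeconj}
{\bf Conjecture: }The exponent $1/d$ is admissible for every ordered tree with maximum degree $d$.
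\end{thm}

They also obtained positive exponents for cycles of length at least four, provided the cycle may visit the blocks in any order. The triangle was left open~\cite[1.3]{SSS}. It is the partite form of the first unknown case of a conjecture of Conlon, Fox and Sudakov~\cite[3.13 and 3.14]{CFS}, which we state as in~\cite{pure3}:

\begin{thm}\label{cfs}
{\bf Conjecture: }For each graph $H$ there is $\vare>0$ such that every $H$-free graph with $n>1$ vertices has a pure pair $X,Y$ with $|X|\ge\vare n$ and $|Y|\ge\vare n^\vare$.
\end{thm}

Chudnovsky, Fox, Scott, Seymour and Spirkl~\cite{pure3} proved \ref{cfs} when $H$ is an induced subgraph of $C_5$, $C_4$ or $\overline{C_4}$.

Our first result removes the dependence on the number of vertices from the exponent in \ref{old}.

\begin{thm}\label{mainforest}
(Proved in \ref{forest}.) For $d\ge2$, the exponent $1/(ed)$ is admissible for every ordered forest with maximum degree at most $d$.
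\end{thm}

This has the right order for every forest, and the constant is within a factor of two of the best possible when $d$ is large. But \ref{treeconj} itself is false:

\begin{thm}\label{mainsphere}
(Proved in section \ref{sec:sphere}.) Let $d\ge3$. Then $e/d$ is not admissible for any ordered forest with maximum degree $d$; and there is an ordered tree with maximum degree $d$ for which neither $1/d$ nor $e/(4d-4)$ is admissible.
\end{thm}

Next, forests are the only graphs for which there is a theorem like \ref{old}.

\begin{thm}\label{mainonly}
(Proved in section \ref{sec:cons}.) An ordered graph has an admissible exponent if and only if it is a forest.
\end{thm}

In particular the triangle question of~\cite{SSS} has a negative answer. For triangles we obtain more:

\begin{thm}\label{maintriangle}
(Proved in section \ref{sec:cons}.) For every $\vare>0$ there exists $C$ such that, for all sufficiently large $n$, some $n$-vertex triangle-free graph with maximum degree less than $\vare n$ has no pure pair $X,Y$ with
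$$|X|\ge\vare n\quad\text{and}\quad |Y|\ge\exp\left(C\sqrt{\log n}\,(\log\log n)^2\right).$$
\end{thm}

Thus \ref{cfs} is false, and so is the ``sparse linear conjecture'' of~\cite{pure3}, its version for graphs of small maximum degree. Indeed, the cases proved in~\cite{pure3} are the only true ones:

\begin{thm}\label{mainclass}
(Proved in section \ref{sec:cons}.) The conclusion of \ref{cfs} holds for $H$ if and only if $H$ has no triangle and no stable set of size three.
\end{thm}

\section{Forests}

We need the following observation from~\cite[4.1]{SSS}.

\begin{thm}\label{poor}
Let $0<\vare\le1/2$, and let $(B_1,B_2)$ be an $(\vare W,\vare W^c)$-cohesive blockade of width $W$ and local degree less than $\vare W$. Then $\vare W^c>1$. Moreover, for each $X\subseteq B_1$ with $|X|\ge2\vare W$, fewer than $\vare W^c$ vertices of $B_2$ have at most $W^{1-c}/2$ neighbours in $X$.
\end{thm}

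If we grow a tree one vertex at a time, each new vertex may narrow the choices for every old one, and this is why the exponent in \ref{old} depends on $k$. Instead we will choose each subtree so that it is compatible with several independent samples of the rest of the embedding, as in dependent random choice~\cite{DRC}. The loss is then shared among the samples and does not accumulate.

\begin{thm}\label{forest}
Let $d\ge2$, and let $H$ be an ordered forest with maximum degree at most $d$. Then $c=1/(ed)$ is admissible for $H$.
\end{thm}
\Proof
We may assume that $H$ has $k\ge2$ vertices. Let $D=d-1$ and $a_0=(1+1/D)^D$. Expanding $\log(1-1/d)$ gives $\log a_0\le1-1/(2d)$, and so
$$da_0\le ed-e/2+e/(8d)<ed-1.$$
Hence we may choose $\theta>0$ such that $a=(1+\theta)a_0$ and $b=a+\theta$ satisfy $db+\theta\le ed-1$. Let $m_g=k(3d+1)^g$ for $g\ge0$. Choose $0<\vare\le1/(2m_k)$ such that $q^\theta(1+b\log(1/q))<1/2$ whenever $0<q<\vare$.

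Take an $(\vare W,\vare W^c)$-cohesive blockade of length $k$, width $W$ and local degree less than $\vare W$. We may assume that all blocks have size $W$, and we write $B_v$ for the block corresponding to $v\in V(H)$. Let $q=W^{-c}$. Then $q<\vare$ by \ref{poor}, and $W^c=q^{ed-1}W\le q^{db+\theta}W$.

\step{1}{Let $f\in\{1,a\}$, and let $Y$ be a random variable with values in $[0,1]$ and mean at least $q^f/2$. Then there exist $x,y\ge0$ with $x+y=f+\theta$ and $\Pr(Y\ge q^y)\ge q^x$.}
Otherwise $\Pr(Y\ge u)<q^{f+\theta}/u$ for all $u\in[q^{f+\theta},1]$. Integrating shows that the mean of $Y$ is at most $q^{f+\theta}(1+b\log(1/q))<q^f/2$, a contradiction. This proves (1).

\medskip
Root each component of $H$ at a vertex of degree at most one, so that every vertex has at most $D$ children. Let $H_v$ be the subtree formed by $v$ and its descendants. A {\em placement} of an induced subgraph of $H$ is an isomorphism $\phi$ from it to an induced subgraph of the host graph, with $\phi(u)\in B_u$ for each of its vertices $u$.

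Let $v$ have depth $g$. A {\em request} at $v$ is a pair $(S,Z)$, where $S\subseteq B_v$ with $|S|\ge qW/2$, and $Z$ is a set of at most $m_g$ vertices from the blocks $B_u$ with $u\notin V(H_v)$. A placement $\phi$ of a subtree of $H_v$ containing $v$ {\em meets} $(S,Z)$ if $\phi(v)\in S$ and no other vertex in the image of $\phi$ has a neighbour in $Z$.

\step{2}{For each $v$ and each probability distribution $\pi$ on the requests at $v$, some placement of $H_v$ meets a $\pi$-random request with probability at least $q^a$.}
We may assume that this holds for the children $v_1,\ldots,v_r$ of $v$, where $0\le r\le D$. Put $t_0=0$ and $\alpha_0=1+\theta$. For $w$ uniform in $B_v$, the mean of $\Pr_\pi(w\in S)$ is at least $q/2$. So by (1) there exist $\tau\ge0$ and $A_0\subseteq B_v$ with $|A_0|\ge q^\tau W$, such that $\Pr_\pi(w\in S)\ge q^{\alpha_0-\tau}$ for all $w\in A_0$.

For $j=1,\ldots,r$ we will choose a placement $\phi_j$ of $H_{v_j}$, a set $A_j\subseteq B_v$, and $x_j,y_j\ge0$ with $x_j+y_j=b$. Define
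$$\ell_j=\left\lfloor\frac{db-t_{j-1}}{\alpha_{j-1}}\right\rfloor,\qquad t_j=t_{j-1}+x_j,\qquad \alpha_j=\alpha_{j-1}+y_j/\ell_j,$$
and let $\psi_j^w$ be the union of $\phi_1,\ldots,\phi_j$ and the map $v\mapsto w$. We will maintain the following, which hold for $j=0$:
\begin{itemize}
\item $|A_j|\ge q^{\tau+t_j}W$; and
\item for each $w\in A_j$, the map $\psi_j^w$ is a placement, and meets a $\pi$-random request with probability at least $q^{\alpha_j-\tau}$.
\end{itemize}

First we check that $1\le\ell_j\le3d$ and $\alpha_j\le a$, whatever the values of the $x_i,y_i$. Suppose that $\alpha_0,\ldots,\alpha_{j-1}\le a$. The bounds on $\ell_j$ follow, since $t_{j-1}\le(D-1)b$ and $\alpha_{j-1}\ge1$. Let $\sigma=y_1+\cdots+y_j=jb-t_j$; we may assume that $\sigma>0$. For $i\le j$ we have $\ell_i\alpha_{i-1}\ge db-t_{i-1}-b\ge\sigma$, and therefore
$$\frac{\alpha_j}{\alpha_0}=\prod_{i=1}^j\left(1+\frac{y_i}{\ell_i\alpha_{i-1}}\right)\le\prod_{i=1}^j\left(1+\frac{y_i}{\sigma}\right)\le(1+1/j)^j\le a_0.$$
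Thus $\alpha_j\le a$.

Now we make the $j$th choice; write $\ell=\ell_j$. Choose $w\in A_{j-1}$ uniformly at random. Then choose $\ell$ requests $(S_i,Z_i)$ independently, each from $\pi$ conditioned on being met by $\psi_{j-1}^w$. Let $Z^*$ be the union of $Z_1,\ldots,Z_\ell$ and the images of $\phi_1,\ldots,\phi_{j-1}$, and let $X$ be the set of vertices of $B_{v_j}$ with no neighbour in $Z^*$. Since $|Z^*|+1\le3dm_g+k\le m_{g+1}$, we have $|X|\ge W/2$.

Call the outcome {\em poor} if $w$ has at most $qW/2$ neighbours in $X$. The set $X$ is determined by the $\ell$ requests, so by \ref{poor} each $\ell$-tuple of requests occurs in fewer than $W^c$ poor outcomes. Each outcome has probability at most $|A_{j-1}|^{-1}q^{-\ell(\alpha_{j-1}-\tau)}$ times the $\pi^\ell$-probability of its tuple. Consequently the probability of a poor outcome is at most
$$q^{db+\theta}\,q^{-\tau-t_{j-1}}\,q^{-\ell(\alpha_{j-1}-\tau)}\le q^{\theta+(\ell-1)\tau}\le1/2.$$

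Conditioned on the outcome not being poor, $(N(w)\cap X,\,Z^*\cup\{w\})$ is a random request at $v_j$, where $N(w)$ is the set of neighbours of $w$. Let $\phi_j$ be a placement of $H_{v_j}$ that meets it with probability at least $q^a$. Whenever $\phi_j$ meets this request, $\psi_j^w$ is a placement and meets all of $(S_1,Z_1),\ldots,(S_\ell,Z_\ell)$.

Let $h(w)$ be the probability, given $w$, that $\psi_j^w$ is a placement and meets $(S_1,Z_1)$. By independence, the mean of $h(w)^\ell$ over $w\in A_{j-1}$ is at least $q^a/2$. By (1) there exist $x_j,y_j\ge0$ with sum $b$, and $A_j\subseteq A_{j-1}$ with $|A_j|\ge q^{x_j}|A_{j-1}|$, such that $h(w)\ge q^{y_j/\ell}$ for all $w\in A_j$. So both bullets hold for $j$.

Finally, $A_r\ne\emptyset$ and $\alpha_r-\tau\le a$, so $\psi_r^w$ is the desired placement for any $w\in A_r$. This proves (2).

\medskip
Now place the components of $H$ in turn. If the next has root $v$, let $Z$ be the set of vertices already used, and let $S$ be the set of vertices of $B_v$ with no neighbour in $Z$. Then $(S,Z)$ is a request, and by (2) some placement of $H_v$ meets it. This proves \ref{forest}.~\bbox

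\section{Dispersing relations}

Both our counterexamples are obtained by sampling from a probability space. A {\em space} will be either a finite set with the uniform measure, or a sphere with normalized surface measure (in which case all sets are Borel). We denote every such measure by $\mu$. ``All but $\delta$ of the points'' means all points outside a set of measure at most $\delta$.

For spaces $U,V$ and $R\subseteq U\times V$, let $R(u)=\{v:(u,v)\in R\}$. We say that $R$ is {\em $(\eta,p,\delta)$-dispersing} if for every $X\subseteq V$ with $\mu(X)\ge\eta$, all but $\delta$ of the points $u\in U$ satisfy $\mu(R(u)\cap X)\ge p$. This is a quantitative form of the notion of a disperser~\cite{Sipser}; note that it is not symmetric in $U,V$. The first lemma is analogous to extraction from block sources~\cite{NZ}.

\begin{thm}\label{product}
If $R_i\subseteq U_i\times V_i$ is $(\eta_i,p_i,\delta_i)$-dispersing for $i=1,2$, then the relation $R$ defined by $R(u_1,u_2)=R_1(u_1)\times R_2(u_2)$ is $(\eta_1+2\eta_2,\,p_1p_2,\,2\delta_1+\delta_2)$-dispersing. Hence a product of at most $r$ relations, each $(\eta,p,\delta)$-dispersing, is $(2r\eta,p^r,2^r\delta)$-dispersing.
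\end{thm}
\Proof
Let $X\subseteq V_1\times V_2$ have measure at least $\eta_1+2\eta_2$. Let $Y_0$ be the set of $v\in V_2$ whose fibre $X_v\subseteq V_1$ has measure at least $\eta_1$; thus $\mu(Y_0)\ge2\eta_2$. Let $Y(u_1)$ be the set of $v\in Y_0$ with $\mu(R_1(u_1)\cap X_v)\ge p_1$. The mean of $\mu(Y_0\setminus Y(u_1))$ is at most $\delta_1\mu(Y_0)$, so by Markov's inequality all but $2\delta_1$ of the points $u_1$ have $\mu(Y(u_1))\ge\eta_2$. For each such $u_1$, all but $\delta_2$ of the points $u_2$ have $\mu(R_2(u_2)\cap Y(u_1))\ge p_2$, and then $\mu(R(u_1,u_2)\cap X)\ge p_1p_2$. The second assertion follows by induction. This proves \ref{product}.~\bbox

\begin{thm}\label{avoid}
Let $R\subseteq U\times V'$ be $(\eta,p,\delta)$-dispersing, and for each $u\in U$ let $F(u)$ be a subset of a space $V''$, of measure at most $\eta/2$. Then the relation $R^*$ defined by $R^*(u)=R(u)\times(V''\setminus F(u))$ is $(2\eta,\eta p/2,\delta)$-dispersing.
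\end{thm}
\Proof
Let $X\subseteq V'\times V''$ have measure at least $2\eta$. The set $Y$ of points of $V'$ whose fibre has measure at least $\eta$ satisfies $\mu(Y)\ge\eta$, and $\mu(R^*(u)\cap X)\ge(\eta/2)\mu(R(u)\cap Y)$ for every $u$. This proves \ref{avoid}.~\bbox

The next lemma turns dispersing relations into cohesive blockades.

\begin{thm}\label{sample}
Let $\Omega_1,\ldots,\Omega_K$ be spaces, and let $0<\vare,\delta<1$. For all distinct $i,j$, let $R_{ij}\subseteq\Omega_i\times\Omega_j$ be $(\vare/2,p,\delta)$-dispersing, and let $E_{ij}\subseteq\Omega_i\times\Omega_j$ satisfy $\mu(E_{ij}(u))\le\vare/2$ for all $u$. Let $W\ge s>1/p$ be integers with
$$\left(2eW\delta^{1-1/(ps)}/s\right)^s+2W^se^{-\vare^2W/2}<K^{-2}.$$
Then there are families $B_i$ of $W$ points of $\Omega_i$ (repeated points being regarded as different members) such that for all distinct $i,j$:
\begin{itemize}
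\item for each $u\in B_i$, fewer than $\vare W$ members of $B_j$ lie in $E_{ij}(u)$; and
\item for any $s$ members $u_1,\ldots,u_s$ of $B_i$, fewer than $\vare W$ members of $B_j$ lie outside $R_{ij}(u_1)\cup\cdots\cup R_{ij}(u_s)$.
\end{itemize}
\end{thm}
\Proof
Choose all the points independently at random, and fix $i,j$. By Hoeffding's inequality, a given subset of $\Omega_j$ of measure at most $\vare/2$ contains $\vare W$ or more members of $B_j$ with probability at most $e^{-\vare^2W/2}$. So the first bullet fails with probability at most $We^{-\vare^2W/2}$.

Fix $s$ members $u_1,\ldots,u_s$ of $B_i$, and expose them in order. Let $X_h$ be the complement of $R_{ij}(u_1)\cup\cdots\cup R_{ij}(u_h)$. Say that step $h$ is {\em wasted} if $\mu(X_{h-1})\ge\vare/2$ and $\mu(X_{h-1}\setminus X_h)<p$. Given the earlier steps, this has probability at most $\delta$. If $\mu(X_s)\ge\vare/2$ then at least $s-1/p$ steps are wasted, which has probability at most $2^s\delta^{s-1/p}$. Otherwise Hoeffding's inequality applies to $X_s$. Since $\binom Ws\le\min\{(eW/s)^s,W^s\}$, a union bound completes the proof. This proves \ref{sample}.~\bbox

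\section{A counterexample on the sphere}\label{sec:sphere}

Here we use a graph of the type introduced by Bollob\'as and Erd\H{o}s~\cite{BE}. Let $\mathbb S$ be the unit sphere in $\mathbb R^n$. Recall that for fixed $0<x<1$, the cap $\{u:u_1\ge x\}$ has measure $(1-x^2)^{n/2+o(n)}$. We need the following case of a rearrangement inequality of Baernstein and Taylor~\cite{BT}. Barnes, \"Ozg\"ur and Wu~\cite{BOW} use that inequality for an estimate similar to (1) below.

\begin{thm}\label{riesz}
For $S,X\subseteq\mathbb S$ of prescribed measures, and fixed $\rho$, the measure of $\{(u,v)\in S\times X:\langle u,v\rangle\ge\rho\}$ is maximized when $S,X$ are caps with the same centre.
\end{thm}

\begin{thm}\label{spectral}
Let $H$ be an ordered graph whose adjacency matrix has largest eigenvalue $\lambda$. If $0<c<1$ and $\lambda^2c(1-c)^{(1-c)/c}>1$, then $c$ is not admissible for $H$.
\end{thm}
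\Proof
Let $H$ have vertex set $[k]$, and let $0<\vare<1$. Put $y=(1-c)^{(1-c)/c}$. Choose $\rho,z,\beta>0$ with
$$\rho>1/\lambda,\qquad z<y,\qquad \rho/\sqrt z<\beta<\sqrt c,$$
and choose $0<\theta<\rho$ with $\rho\lambda>1+k\theta$. Let $n$ be large. Let $\delta=z^{n/2+o(n)}$ be the measure of $S^*=\{u\in\mathbb S:u_1\ge\sqrt{1-z}\}$.

\step{1}{The relation $R=\{(u,v):\langle u,v\rangle\ge\rho\}$ is $(\vare/2,p,\delta)$-dispersing for some $p\ge(1-\beta^2)^{n/2+o(n)}$.}
Let $X^*$ be the set of measure $\vare/2$ of the form $\{v:v_1\le x\}$, and let $p$ be the mean of $\mu(R(u)\cap X^*)$ over $u\in S^*$. Suppose that $\mu(S)=\delta$ and $\mu(X)=\vare/2$. Apply \ref{riesz} to $S$ and the complement of $X$. Since $\mu(R(u))$ does not depend on $u$, the mean of $\mu(R(u)\cap X)$ over $u\in S$ is at least $p$. It follows that $R$ is $(\vare/2,p,\delta)$-dispersing.

For independent uniform $u\in S^*$ and $v\in X^*$, we have $u_1\to\sqrt{1-z}$ and $v_1\to0$ in probability as $n\to\infty$. Also
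$$\langle u,v\rangle=u_1v_1+\sqrt{(1-u_1^2)(1-v_1^2)}\,\langle u',v'\rangle,$$
where $u',v'$ are independent uniform unit vectors in $\mathbb R^{n-1}$, independent of $u_1,v_1$. Since $\beta\sqrt z>\rho$, we obtain $p\ge(\vare/2-o(1))\Pr(\langle u',v'\rangle\ge\beta)$. This proves (1).

\medskip
By symmetry, (1) also holds for the relation $\langle u,v\rangle\le-\rho$. Use this as every $R_{ij}$ in \ref{sample}, and use $|\langle u,v\rangle|\ge\theta$ as every $E_{ij}$; then $\mu(E_{ij}(u))=o(1)$. Let $W=\lceil(1-c)^{-n/(2c)}\rceil$ and $s=\lceil\vare W^c\rceil=(1-c)^{-n/2+o(n)}$. Since $\beta^2<c$, we have $ps\to\infty$, and so
$$W\delta^{1-1/(ps)}/s=(z/y)^{n/2+o(n)}\to0.$$
Also $s\log W=o(W)$. So \ref{sample} gives blocks $B_1,\ldots,B_k$.

For distinct $i,j$, join $u\in B_i$ to $v\in B_j$ if $ij\in E(H)$ and $\langle u,v\rangle\le-\rho$, or if $ij\notin E(H)$ and $|\langle u,v\rangle|\ge\theta$. The blockade is $(\vare W,\vare W^c)$-cohesive, with local degree less than $\vare W$. Suppose that $x_1,\ldots,x_k$ form an ordered transversal copy of $H$. If $f$ is a nonnegative unit eigenvector for $\lambda$, then
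$$0\le\Big\|\sum_if_ix_i\Big\|^2\le1-2\rho\sum_{ij\in E(H)}f_if_j+\theta\Big(\sum_if_i\Big)^2\le1-\rho\lambda+k\theta<0,$$
a contradiction. This proves \ref{spectral}.~\bbox

\noindent{\bf Proof of \ref{mainsphere}.}\ \
We have $(1-c)^{(1-c)/c}>1/e$ for $0<c<1$, and $\lambda^2\ge d$ for every graph with maximum degree $d$. So the first assertion follows from \ref{spectral}.

Let $H$ be the complete $(d-1)$-ary tree with $h\ge3$ levels. The vector that equals $(d-1)^{-j/2}$ on level $j$ shows that $\lambda\ge2\sqrt{d-1}\,(1-1/h)$. Thus for large $h$, \ref{spectral} applies to $c=e/(4d-4)$. It also applies to $c=1/d$, because then
$$4(d-1)c(1-c)^{(1-c)/c}=4(1-1/d)^d\ge32/27.$$
This proves \ref{mainsphere}.~\bbox

\section{Excluding a cycle}

This section contains the main construction.

\begin{thm}\label{cycle}
For all $K\ge k\ge3$ and $0<\vare<1$ there exists $C$ with the following property. For all sufficiently large $W$, there are edge-disjoint graphs $G,F$ on the same vertex set, and a partition $\mathcal B=(B_1,\ldots,B_K)$ of this set into blocks of size $W$, each stable in $G\cup F$, such that:
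\begin{itemize}
\item $\mathcal B$ has local degree less than $\vare W$ in $G\cup F$;
\item $\mathcal B$ is $(\vare W,s)$-cohesive in $G$, for some integer $s\ge1$ with
$$\log s\le C(\log W)^{(k-2)/(k-1)}(\log\log W)^2;$$
\item every rainbow $k$-cycle of $G$ has a two-edge subpath whose ends are adjacent in $F$.
\end{itemize}
In particular, if $k=3$ then $G$ is triangle-free.
\end{thm}

Since dispersing is a one-way property, we will build $G$ as the underlying graph of a digraph. Two edges with a common head are easy to deal with, by the device used for stars in~\cite[section 5]{SSS}: we arrange that their tails share some rare feature, and join the tails in $F$.

The difficulty lies with directed cycles. For these, each vertex will carry a string, and will try to guess the string of its out-neighbour, while the out-neighbour tests its own. An edge is allowed if the failed tests are recorded by correct guesses at the next string. Unless there is an edge of $F$, a correct guess forces a failed test, so the record is passed all the way round the cycle, where it yields a contradiction. The scheme was suggested by the digraphs of~\cite{AHLNVW}, which have no short directed cycles although every few vertices have a common out-neighbour; we do not use their result.

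Fix $k\ge3$ and $0<\eta\le1/3$, and let $m$ be an integer, sufficiently large in terms of $k,\eta$. Define
$$n=m^{k-1},\qquad M=n^2,\qquad Q=n^5,\qquad t=\lceil\log_2(4n)\rceil,$$
and for $1\le i\le k-1$ let $N_i=Q^{4m^{k-1-i}}$. For these values of $i$ we have three finite spaces:
\begin{itemize}
\item an {\em $i$-string} is a sequence $z=(z_h:h\in[m^i])$ of members of $[N_i]$;
\item an {\em $i$-list} is a sequence of $M$ $i$-strings;
\item an {\em $i$-test} is a sequence $P=(P_h:h\in[m^i])$ of subsets of $[N_i]$, each of size $N_i/Q$.
\end{itemize}
A string $z$ {\em passes} $P$ at $h$ if $z_h\in P_h$. A list $L$ {\em guesses} $z$ at $h$ if some string $y$ in $L$ has $y_h=z_h$. We say that $L,P$ {\em clash} if some string in $L$ passes $P$ at some $h$. In particular, if $L$ guesses $z$ at $h$, and $z$ passes $P$ at $h$, then $L,P$ clash. If one of $L,P$ is fixed and the other is random, they clash with probability at most $nM/Q=n^{-2}$.

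\begin{thm}\label{lists}
Let $Y$ be a set of $i$-strings with $\mu(Y)\ge\eta$, and for each $z\in Y$ let $A(z)\subseteq[m^i]$ with $|A(z)|\le tm^{i-1}$. Then for all but $Q^{-n}$ of the $i$-lists $L$, the set of $z\in Y$ that $L$ guesses throughout $A(z)$ has measure at least $Q^{-9tm^{k-2}}$.
\end{thm}
\Proof
Partition $Y$ according to the set $A(z)$ and the restriction of $z$ to it. The number of parts is at most
$$(1+m^iN_i)^{tm^{i-1}}\le N_i^{2tm^{i-1}}=Q^{8tm^{k-2}}.$$
So the parts of measure at least $Q^{-9tm^{k-2}}$ have total measure at least $\eta/2$. If a string of $L$ lies in such a part, then $L$ guesses every $z$ in that part throughout $A(z)$. The probability that no string of $L$ does so is at most $(1-\eta/2)^M\le Q^{-n}$. This proves \ref{lists}.~\bbox

In the next proof we pass to a ``spread'' subfamily, as in work on the sunflower lemma~\cite{ALWZ}.

\begin{thm}\label{tests}
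Let $X$ be a set of $i$-tests with $\mu(X)\ge\eta$, let $I\subseteq[m^i]$, and let $\ell>0$. Then for all but $N_i^{-\ell/2}$ of the $i$-strings $z$, there exists $A\subseteq I$ with $|A|<\ell$ such that the set of $P\in X$ that $z$ passes throughout $I\setminus A$ has measure at least $Q^{-|I|-1}$.
\end{thm}
\Proof
Write $N=N_i$. Let $S$ be the set of strings for which there is no such $A$, and suppose that $\mu(S)>N^{-\ell/2}$. Choose $A\subseteq I$ maximal such that some $S'\subseteq S$ with $\mu(S')\ge N^{-|A|/2}\mu(S)$ consists of strings that all agree on $A$. Since $\mu(S')\le N^{-|A|}$, we have $|A|<\ell$. Let $I'=I\setminus A$. By maximality, for each $J\subseteq I'$, two independent uniform members $z,z'$ of $S'$ agree on $J$ with probability at most $N^{-|J|/2}\le Q^{-2|J|}$.

Let $f(P)$ be $Q^{|I'|}$ times the proportion of strings in $S'$ that pass $P$ throughout $I'$. Then $\mathbb Ef=1$. Two distinct members of $[N]$ both belong to a random $P_h$ with probability at most $Q^{-2}$, so
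$$\mathbb Ef^2\le\mathbb E_{z,z'}\,Q^{|\{h\in I':z_h=z'_h\}|}\le\sum_{J\subseteq I'}Q^{|J|}Q^{-2|J|}\le(1+1/Q)^n\le1+\eta/4.$$
By the Cauchy--Schwarz inequality, $\mathbb E(f1_X)\ge\mu(X)-\sqrt{\mu(X)\eta/4}\ge\eta/2\ge1/Q$. Hence for some $z\in S'$, the set of $P\in X$ that $z$ passes throughout $I'$ has measure at least $Q^{-|I'|-1}$. This contradicts $z\in S$, and so proves \ref{tests}.~\bbox

Call the members of $[n]$ {\em labels}. We encode them by a form of superimposed code~\cite{KS}. For $1\le i\le k-2$ and each label $a$, choose $D_i(a)\subseteq[m^i]$ with $|D_i(a)|\le t$, in such a way that
\begin{quote}
every $A\subseteq[m^i]$ with $|A|\le m^i/2$ includes $D_i(a)$ for fewer than $m^i$ labels $a$.
\end{quote}
This is possible, for if each $D_i(a)$ is formed by $t$ independent random choices, the probability of failure is at most $2^{m^i}(n2^{-t})^{m^i}<1$. Let $D_{k-1}(a)=\{a\}$.

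Now we define relations $R_0,\ldots,R_{k-1}$.
\begin{itemize}
\item Let $a$ be a label, $L$ a $1$-list and $z$ a $1$-string. Then $R_0$ relates $(a,L)$ to $z$ if $L$ guesses $z$ throughout $D_1(a)$.
\item For $1\le i\le k-2$, let $z$ be an $i$-string, $L$ an $(i+1)$-list, $P$ an $i$-test and $z'$ an $(i+1)$-string. Then $R_i$ relates $(z,L)$ to $(P,z')$ if for every label $a$, either $z$ passes $P$ somewhere in $D_i(a)$, or $L$ guesses $z'$ throughout $D_{i+1}(a)$.
\item Let $z$ be a $(k-1)$-string, $P$ a $(k-1)$-test and $a$ a label. Then $R_{k-1}$ relates $z$ to $(P,a)$ if $z$ passes $P$ at $a$.
\end{itemize}

\begin{thm}\label{relations}
Each of $R_0,\ldots,R_{k-1}$ is $(3\eta,p,\delta)$-dispersing, where $p=Q^{-10tm^{k-2}}$ and $\delta=Q^{-\eta n}$.
\end{thm}
\Proof
For $R_0$, apply \ref{lists} for each label $a$, with $A(z)=D_1(a)$.

Next let $1\le i\le k-2$, and let $X$ be a set of pairs $(P,z')$ with $\mu(X)\ge3\eta$. Let $Y_0$ be the set of $z'$ whose fibre $X_{z'}$ has measure at least $\eta$; thus $\mu(Y_0)\ge2\eta$. For an $i$-string $z$, let $Y(z)$ be the set of $z'\in Y_0$ for which $z$ satisfies the conclusion of \ref{tests}, applied to $X_{z'}$ with $I=[m^i]$ and $\ell=m^i/2$. Since $N_i^{-m^i/4}=Q^{-n}$, Markov's inequality shows that all but $2Q^{-n}$ of the strings $z$ have $\mu(Y(z))\ge\eta$.

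Fix such a $z$. For $z'\in Y(z)$, let $A\subseteq[m^i]$ be the set given by \ref{tests}, and let $A(z')$ be the union of the sets $D_{i+1}(a)$ over all labels $a$ with $D_i(a)\subseteq A$. Then $|A(z')|\le tm^i$. If $L$ guesses $z'$ throughout $A(z')$, and $z$ passes $P$ everywhere outside $A$, then $R_i$ relates $(z,L)$ to $(P,z')$. So by \ref{lists}, for all but $Q^{-n}$ of the $(i+1)$-lists $L$,
$$\mu(R_i(z,L)\cap X)\ge Q^{-9tm^{k-2}}Q^{-m^i-1}\ge p.$$
The exceptional pairs $(z,L)$ have measure at most $3Q^{-n}\le\delta$, as required.

Finally, let $X$ be a set of pairs $(P,a)$ with $\mu(X)\ge3\eta$. At least $\eta n$ labels $a$ have a fibre $X_a$ of measure at least $\eta$. For each of them, say that a $(k-1)$-string $z$ is {\em good for $a$} if $\mu\{P\in X_a:z_a\in P_a\}\ge Q^{-2}$. By \ref{tests} with $I=\{a\}$ and $\ell=1$, all but $Q^{-2}$ of the strings are good for $a$. This event depends only on $z_a$, so the events for different labels are independent. Hence all but $Q^{-2\eta n}\le\delta$ of the strings are good for some label, and each such string has $\mu(R_{k-1}(z)\cap X)\ge Q^{-2}/n\ge p$. This proves \ref{relations}.~\bbox

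\noindent{\bf Proof of \ref{cycle}.}\ \
Let $r=K^k+1$ and $\eta=\vare/(24r)$. Let $W$ be large, put $m=\lceil(\log W)^{1/(k-1)}\rceil$, and use the notation above.

A {\em tour} is a sequence $(j_0,\ldots,j_{k-1})$ of distinct members of $[K]$; we write $j_k=j_0$. Define product spaces $\Omega_1,\ldots,\Omega_K$ as follows. Each has a coordinate in $[Q]$, the {\em tag}, and a coordinate in $[Q]^M$, the {\em tag list}. In addition, separately for each tour:
\begin{itemize}
\item $\Omega_{j_0}$ has a coordinate that is a label; and
\item for $1\le i\le k-1$, the space $\Omega_{j_{i-1}}$ has an $i$-list, $\Omega_{j_i}$ has an $i$-string, and $\Omega_{j_{i+1}}$ has an $i$-test.
\end{itemize}
Thus for each tour and $0\le i\le k-1$, we can apply $R_i$ to the coordinates that this tour contributes to $\Omega_{j_i}$ and $\Omega_{j_{i+1}}$.

Let $j\ne j'$, and let $u\in\Omega_j$ and $v\in\Omega_{j'}$. We say that $u,v$ {\em conflict} if their tag lists have a common entry, or if for some tour and some $i$, one of them holds the $i$-list, the other holds the $i$-test, and these clash. For fixed $u$, the points of $\Omega_{j'}$ that conflict with $u$ have measure at most $M^2/Q+2K^kn^{-2}\le\vare/8$. Write $u\to v$ if
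\begin{itemize}
\item the tag of $v$ is in the tag list of $u$;
\item for every tour and every $i$ with $(j_i,j_{i+1})=(j,j')$, the coordinates of $u,v$ for that tour satisfy $R_i$; and
\item $u,v$ do not conflict.
\end{itemize}

\step{1}{For all distinct $j,j'$, the relation $\to$ from $\Omega_j$ to $\Omega_{j'}$ is $(\vare/2,p',\delta')$-dispersing, where $p'=\vare p^r/8$ and $\delta'=2^r\delta$.}
The relation between tag lists and the tags they contain is $(3\eta,1/Q,(1-3\eta)^M)$-dispersing, and hence $(3\eta,p,\delta)$-dispersing. Write $\Omega_{j'}=V'\times V''$, where $V'$ consists of the tag, together with the labels, strings and tests of the tours in which $j'$ comes one place after $j$. By \ref{relations} and \ref{product}, the first two bullets define an $(\vare/4,p^r,2^r\delta)$-dispersing relation from $\Omega_j$ to $V'$.

Whether $v$ conflicts with a given $u$ depends only on the tag list of $v$, its other lists, and its tests for the tours in which $j'$ comes two places after $j$. All these coordinates belong to $V''$. So \ref{avoid} applies, and this proves (1).

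\medskip
Let $E_{jj'}$ be the set of pairs $(u,v)$ such that $u\to v$, or $v\to u$, or $u,v$ conflict. Then $\mu(E_{jj'}(u))\le2M/Q+\vare/8\le\vare/2$. Let $s=\lceil2/p'\rceil$. We have
$$\log s=O(tm^{k-2}\log Q)=O\left((\log W)^{(k-2)/(k-1)}(\log\log W)^2\right).$$
Since $n\ge\log W$ and $Q\to\infty$, we also have $\delta'=2^rQ^{-\eta n}\le W^{-2}$. So the expression in \ref{sample} is at most $(2e/s)^s+2W^se^{-\vare^2W/2}=o(1)$, and we obtain blocks $B_1,\ldots,B_K$.

Join $u,v$ from different blocks in $G$ if $u\to v$ or $v\to u$, and in $F$ if they conflict. Then $G,F$ are edge-disjoint, and the first two bullets of \ref{cycle} hold. It remains to show:

\step{2}{Every rainbow $k$-cycle of $G$ has a two-edge subpath whose ends conflict.}
Direct each edge of the cycle in accordance with $\to$. If two edges have the same head, then its tag lies in the tag lists of both tails, and the tails conflict. So we may assume that the cycle is $u_0\to u_1\to\cdots\to u_k=u_0$, where $u_i\in B_{j_i}$.

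We use the coordinates of the tour $(j_0,\ldots,j_{k-1})$. Let $a$ be the label of $u_0$. For $1\le i\le k-1$ let $L^i,z^i,P^i$ be the $i$-list of $u_{i-1}$, the $i$-string of $u_i$ and the $i$-test of $u_{i+1}$. If some $L^i,P^i$ clash then $u_{i-1},u_{i+1}$ conflict, so suppose that none do.

We claim that $L^i$ guesses $z^i$ throughout $D_i(a)$ for $1\le i\le k-1$. For $i=1$ this is the relation $R_0$. If it holds for some $i\le k-2$, then, since $L^i,P^i$ do not clash, $z^i$ passes $P^i$ nowhere in $D_i(a)$; and so $R_i$ gives the claim for $i+1$. In particular $L^{k-1}$ guesses $z^{k-1}$ at $a$. But $z^{k-1}$ passes $P^{k-1}$ at $a$, by $R_{k-1}$, and so $L^{k-1},P^{k-1}$ clash, a contradiction. This proves (2), and hence proves \ref{cycle}.~\bbox

\section{Consequences}\label{sec:cons}

\noindent{\bf Proof of \ref{mainonly}.}\ \
Forests are covered by \ref{forest}. Let $H$ be an ordered graph with vertex set $[K]$ and a shortest cycle of length $k$, and let $c>0$ and $0<\vare<1$. Take $G,F,\mathcal B$ from \ref{cycle}, with $W$ so large that $s\le\vare W^c$. Between $B_i$ and $B_j$, use the edges of $G$ if $ij\in E(H)$, and those of $G\cup F$ otherwise. The resulting blockade is $(\vare W,\vare W^c)$-cohesive, with local degree less than $\vare W$.

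In an ordered transversal copy of $H$, the shortest cycle would be an induced cycle, and also a rainbow cycle of $G$. So it would have a two-edge subpath whose ends are adjacent in $F$. If $k=3$ this is impossible because $G,F$ are edge-disjoint, and if $k\ge4$ it would give a chord. This proves \ref{mainonly}.~\bbox

Without the bound on local degree, even forests fail. The following answers the question raised after 1.2 in~\cite{SSS}; graphs with at most two vertices are trivial exceptions.

\begin{thm}\label{dense}
For every ordered graph $H$ with $K\ge3$ vertices and all $c,\vare>0$, there is a blockade of length $K$ and some width $W$, with no ordered transversal copy of $H$, and with no pure pair $X,Y$ in two different blocks such that $|X|\ge\vare W$ and $|Y|\ge\vare W^c$.
\end{thm}
\Proof
We may assume that $\vare<1$ and $V(H)=[K]$. Take $G$ from \ref{cycle} with $k=3$ and $W$ large. It has no such anticomplete pair by cohesion, and no such complete pair by the bound on local degree. Exchange edges and non-edges between $B_i$ and $B_j$ whenever $ij\notin E(H)$. This does not change the pure pairs in question, and an ordered transversal copy of $H$ would now be a clique of size $K$ in $G$. This proves \ref{dense}.~\bbox

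\noindent{\bf Proof of \ref{maintriangle}.}\ \
Choose an integer $K\ge\max(3,3/\vare)$, and let $W=\lceil n/K\rceil$. For large $n$ we have $2W<\vare n$. Take $G$ from \ref{cycle}, with $k=3$ and with $1/K$ in place of $\vare$. Then $G$ is triangle-free and has maximum degree less than $W$, so no set of at least $\vare n$ vertices has a common neighbour.

Suppose that $X,Y$ are anticomplete and $|Y|\ge Ks$. Some block contains $s$ vertices of $Y$, and so $X$ has fewer than $W/K$ vertices in each other block. Hence $|X|<2W<\vare n$. Deleting $KW-n$ vertices from $G$ gives the required graph. This proves \ref{maintriangle}.~\bbox

\noindent{\bf Proof of \ref{mainclass}.}\ \
If $H$ contains a triangle, the graphs of \ref{maintriangle} are $H$-free. If $H$ has a stable set of size three, their complements are $H$-free, and have the same pure pairs. In both cases \ref{cfs} fails for $H$. Every other graph is an induced subgraph of $C_5$, $C_4$ or $\overline{C_4}$, and for these \ref{cfs} is proved in~\cite{pure3}. This proves \ref{mainclass}.~\bbox

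Two quantitative questions remain open. If $c_d$ is the supremum of the exponents admissible for all ordered trees of maximum degree $d\ge3$, we have shown that
$$\frac1{ed}\le c_d\le\frac{e}{4(d-1)},$$
but we have not found the asymptotic value of $dc_d$. And we have no lower bound to match \ref{maintriangle}: we do not know whether there exists $\vare>0$ such that every large $n$-vertex triangle-free graph has an anticomplete pair of sizes at least $\vare n$ and $\exp(\vare\sqrt{\log n})$.

\end{document}
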